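\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{introkey}{Proposition \ref{key}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{\mathbf{R}Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\depth}{depth}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\m}{\mathfrak m}

\begin{document}

\title{Recovering the residue field from a summand of its syzygy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a commutative Noetherian local ring with residue field $k$.
Takahashi showed that a semidualizing module can be a direct summand of a syzygy of $k$ only when $R$ is regular.
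We give a short proof, based on one observation: if $X$ is any nonzero summand of a syzygy of $k$, then $k$ is a retract, in the derived category, of a bounded complex of finite direct sums of copies of $X$.
The same observation gives Takahashi's criterion for the Gorenstein property, together with its recent extension by Ferraro.
\end{abstract}

\maketitle

\section{Introduction}

In what follows, $(R,\m,k)$ is a commutative Noetherian local ring.
Modules are finitely generated, except that the terms of a complex may be arbitrary.
We fix a minimal free resolution $F$ of $k$ and write $\Omega^n k$ for the $n$th syzygy, that is, the cokernel of $\partial\colon F_{n+1}\to F_n$.

Semidualizing modules go back to Foxby \cite{Foxby} and Golod \cite{Golod}, and G-projective modules to Auslander and Bridger \cite{AB}.
The module $R$ belongs to both classes.
Dutta \cite[Corollary 1.3]{Dutta} found that a nonzero free summand of a syzygy of $k$ forces $R$ to be regular.
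The main theorem of Takahashi's paper \cite{T} extends this to semidualizing summands.

\begin{thm}[{\cite[Theorem 4.3]{T}}]\label{A}
The ring $R$ is regular if and only if, for some $n\geq0$, a direct summand of $\Omega^n k$ is semidualizing.
\end{thm}

It has a companion for Gorenstein rings.

\begin{thm}[{\cite[Theorem 6.5]{T}}]\label{B}
The ring $R$ is Gorenstein if and only if, for some $0\leq n\leq\depth R+2$, a nonzero direct summand of $\Omega^n k$ is G-projective.
\end{thm}

Both proofs of Theorem \ref{A} in \cite{T} are reductions to Dutta's theorem.
The simplest earlier proof we know is that of Ghosh, Gupta and Puthenpurakal \cite[Theorem 3.1 and Corollary 3.2]{GGP}, which also covers quotients of finite direct sums of syzygies; it was axiomatized further by Kosaka \cite{Kosaka}.
It is an induction on $\depth R$ that starts from a socle argument.
The inductive step chooses a regular element $x\in\m\setminus\m^2$ and imports two results: the decomposition of $\Omega^nk/x\Omega^nk$ from \cite[Corollary 5.3]{T}, and Golod's theorem that a semidualizing module remains semidualizing modulo $x$.

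Theorem \ref{B} has required different methods.
Its proof in \cite{T} uses Auslander--Bridger approximations.
Ferraro \cite[Theorem 3.8]{Ferraro} has recently removed the bound on $n$, thereby answering \cite[Question 6.6]{T}.
He uses the Hopf algebra structure of $\Ext_R(k,k)$ and a description of its action on bounded cohomology.

We deduce all of these results from the following statement, whose proof takes a few lines.

\begin{introkey}
Suppose that a homomorphism $\Omega^n k\to X$ has image not contained in $\m X$.
Then $k[-n]$ is a retract, in the derived category of $R$, of the complex
$$
L=\bigl(0\to\Hom_R(F_0,X)\to\cdots\to\Hom_R(F_n,X)\to0\bigr).
$$
\end{introkey}

Theorem \ref{A} follows on applying $\RHom_R(X,-)$ to this retraction, and Theorem \ref{B}, for every $n$, on applying $\Ext_R(-,R)$.
There is no induction on depth, change of rings, or theory of G$_C$-dimension, and Dutta's theorem is obtained as a special case.
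Apart from the language of derived categories, we need only textbook facts about regular and Gorenstein rings.

The hypothesis of the proposition is not new.
It says that $\Ext_R^n(k,X)\to\Ext_R^n(k,X/\m X)$ is nonzero; see \cite[Lemma 3.7]{Ferraro}.
This map was studied by Lescot \cite{Lescot} for $X=R$, by Avramov and Iyengar \cite{AI} for $X$ of finite projective dimension, and then by Ferraro.
The principle that finiteness conditions pass from a module to the complexes built from it is also well established; see Dwyer, Greenlees and Iyengar \cite{DGI}.
Our contribution is the retraction itself, which to our knowledge has not been recorded.

Section 2 collects definitions and standard facts.
Section 3 constructs the retraction.
Theorem \ref{A} is proved in Section 4 and Theorem \ref{B} in Section 5, each in its stronger form mentioned above.

\section{Basic results on modules and complexes}

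This section fixes the terminology and lists the facts that will be used.
None of them is new.

\begin{defn}
\begin{enumerate}
\item An $R$-module $C$ is {\it semidualizing} if the homothety map $R\to\Hom_R(C,C)$ is bijective and $\Ext_R^i(C,C)=0$ for all $i>0$.
\item An $R$-module $X$ is {\it G-projective} if it is reflexive and $\Ext_R^i(X,R)=0=\Ext_R^i(\Hom_R(X,R),R)$ for all $i>0$.
\end{enumerate}
\end{defn}

We quote the following from \cite{BH}: see 1.3.2 and 2.2.7 for (1), 3.1.14 for (2), and 3.3.7 and 3.3.10 for (3).

\begin{prop}\label{classical}
\begin{enumerate}
\item {\rm (Auslander--Buchsbaum--Serre)} $R$ is regular if and only if $\Tor_i^R(k,k)=0$ for $i\gg0$.
\item $R$ is Gorenstein if and only if $\Ext_R^i(k,R)=0$ for $i\gg0$.
\item If $R$ is Gorenstein, then every maximal Cohen--Macaulay $R$-module is G-projective.
\end{enumerate}
\end{prop}

Let $\D(R)$ be the derived category of all $R$-modules.
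We write $k[-n]$ for the complex consisting of $k$ in cohomological degree $n$.

\begin{defn}
A complex $A$ is a {\it retract} of a complex $B$ if there are morphisms $A\to B\to A$ in $\D(R)$ whose composite is an isomorphism.
\end{defn}

This relation is transitive, and every functor on $\D(R)$ preserves retracts.

\begin{lem}\label{vector}
Let $M$ be an $R$-module, and let $V$ be either $\RHom_R(k,M)$ or $\RHom_R(M,k)$.
For each nonzero $v\in\HH^n(V)$ there are morphisms
$$
k[-n]\overset{s}{\longrightarrow}V\overset{r}{\longrightarrow}k[-n]
$$
in $\D(R)$ such that $\HH^n(s)(1)=v$ and $rs$ is the identity.
\end{lem}

\begin{proof}
Up to isomorphism in $\D(R)$, the complex $V$ is $\Hom_R(k,I)$ or $\Hom_R(P,k)$, where $I$ is an injective and $P$ a free resolution of $M$.
So we may assume that $V$ is a complex of $k$-vector spaces.
Let $s$ send $1$ to a cocycle $z$ representing $v$, and let $r$ be a linear form on $V^n$ that kills the coboundaries and sends $z$ to $1$.
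\end{proof}

\begin{lem}\label{acyclic}
Let $M$ be an $R$-module and $L$ a bounded complex with $\Ext_R^i(M,L^j)=0$ for all $i>0$ and all $j$.
Then $\RHom_R(M,L)\cong\Hom_R(M,L)$ in $\D(R)$.
\end{lem}

\begin{proof}
Let $P$ be a free resolution of $M$.
By hypothesis, $\Hom_R(M,L)\to\Hom_R(P,L)$ is a quasi-isomorphism when $L$ has one nonzero term.
The general case follows from the five lemma, adding one term at a time.
\end{proof}

\section{The residue field as a retract}

We now prove the statement on which both theorems rest.

\begin{prop}\label{key}
Suppose that a homomorphism $\Omega^n k\to X$ has image not contained in $\m X$.
Then $k[-n]$ is a retract of the complex
$$
L=\bigl(0\to\Hom_R(F_0,X)\to\cdots\to\Hom_R(F_n,X)\to0\bigr),
$$
whose terms lie in cohomological degrees $0,\dots,n$ and are finite direct sums of copies of $X$.
\end{prop}

\begin{proof}
The composite $\varphi\colon F_n\twoheadrightarrow\Omega^nk\to X$ is a cocycle of $\Hom_R(F,X)$.
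Since its image is not contained in $\m X$, there are $e\in F_n$ and $\varepsilon\colon X\to k$ with $\varepsilon(\varphi(e))=1$.
Consider
$$
\Hom_R(F,X)\overset{q}{\longrightarrow}L\overset{p}{\longrightarrow}k[-n],
$$
where $q$ is the quotient by the terms of degree greater than $n$, and
$$
p(\psi)=\varepsilon(\psi(e))\qquad\text{for }\psi\in\Hom_R(F_n,X).
$$
By minimality $\partial e\in\m F_{n-1}$, so $p$ kills the coboundaries and is a chain map.
We have $\HH^n(pq)([\varphi])=1$; in particular $[\varphi]\neq0$.
As $\Hom_R(F,X)\cong\RHom_R(k,X)$, Lemma \ref{vector} gives a morphism $s\colon k[-n]\to\Hom_R(F,X)$ in $\D(R)$ with $\HH^n(s)(1)=[\varphi]$.
The composite
$$
k[-n]\overset{qs}{\longrightarrow}L\overset{p}{\longrightarrow}k[-n]
$$
induces the identity on cohomology, and hence is an isomorphism in $\D(R)$.
\end{proof}

\begin{rem}\label{quotient}
Let $X$ be a nonzero quotient of a finite direct sum of syzygies of $k$.
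Since $X\neq\m X$ by Nakayama's lemma, one of these syzygies has image not contained in $\m X$.
Thus Proposition \ref{key} applies to $X$, for some $n$.
\end{rem}

\section{Semidualizing summands and regular rings}

Here we prove Theorem \ref{A}.
Condition (3) below is the one added in \cite{GGP}.

\begin{thm}\label{regular}
These conditions on $R$ are equivalent.
\begin{enumerate}
\item $R$ is regular.
\item For some $n\geq0$, a direct summand of $\Omega^nk$ is semidualizing.
\item Some finite direct sum of syzygies of $k$ has a semidualizing quotient.
\end{enumerate}
\end{thm}

\begin{proof}
(1) $\Rightarrow$ (2): The resolution $F$ is the Koszul complex on a regular system of parameters, so $\Omega^{\dim R}k\cong R$.

(2) $\Rightarrow$ (3): A direct summand is a quotient.

(3) $\Rightarrow$ (1): Let $C$ be such a quotient; it is nonzero because $\Hom_R(C,C)\cong R$.
By Proposition \ref{key} and Remark \ref{quotient}, for some $n$ the module $k$ is a retract of $L[n]$, a bounded complex of finite direct sums of copies of $C$.
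Hence $\RHom_R(C,k)$ is a retract of $\RHom_R(C,L[n])$.
As $C$ is semidualizing, Lemma \ref{acyclic} identifies the latter with
$$
Q=\Hom_R(C,L[n]),
$$
which is a bounded complex of free modules.
Since $\Hom_R(C,k)\neq0$, Lemma \ref{vector} shows that $k$ is a retract of $\RHom_R(C,k)$, and therefore of $Q$.
So $\Tor_i^R(k,k)$ is a direct summand of $\HH^{-i}(k\otimes_RQ)$, which is zero for $i>n$.
By Proposition \ref{classical}(1), $R$ is regular.
\end{proof}

The case $C=R$ is Dutta's theorem.
We also recover \cite[Corollary 4.4]{T}.

\begin{cor}
A Cohen--Macaulay local ring with a canonical module $\omega$ is regular if and only if $\omega$ is isomorphic to a direct summand of some $\Omega^nk$.
\end{cor}

\begin{proof}
The module $\omega$ is semidualizing by \cite[3.3.10]{BH}, so the ``if'' part follows from Theorem \ref{regular}.
If $R$ is regular, then $\omega\cong R\cong\Omega^{\dim R}k$.
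\end{proof}

\section{G-projective summands and Gorenstein rings}

We turn to Theorem \ref{B}.
The equivalence of (3) and (4) below with (1) is due to Ferraro \cite[Theorem 3.8 and Corollary 3.9]{Ferraro}.

\begin{thm}\label{gorenstein}
These conditions on $R$ are equivalent.
\begin{enumerate}
\item $R$ is Gorenstein.
\item For some $0\leq n\leq\depth R+2$, a nonzero direct summand of $\Omega^nk$ is G-projective.
\item For some $n\geq0$, a nonzero direct summand of $\Omega^nk$ is G-projective.
\item Some finite direct sum of syzygies of $k$ has a nonzero quotient $X$ with $\Ext_R^i(X,R)=0$ for $i\gg0$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) $\Rightarrow$ (2): Let $d=\depth R=\dim R$.
The module $\Omega^dk$ is nonzero because $\Ext_R^d(k,R)\neq0$, and it is maximal Cohen--Macaulay by the depth lemma.
By Proposition \ref{classical}(3) it is G-projective.

(2) $\Rightarrow$ (3) $\Rightarrow$ (4): These follow from the definitions.

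(4) $\Rightarrow$ (1): By Proposition \ref{key} and Remark \ref{quotient}, for some $n$ the module $k$ is a retract of $L[n]$, a bounded complex of finite direct sums of copies of $X$.
For $i\gg0$ the functor $\Ext_R^i(-,R)=\Hom_{\D(R)}(-,R[i])$ vanishes on each of the finitely many terms of this complex.
Adding one term at a time and using long exact sequences, we get $\Ext_R^i(L[n],R)=0$ for $i\gg0$.
The direct summand $\Ext_R^i(k,R)$ then vanishes as well, and $R$ is Gorenstein by Proposition \ref{classical}(2).
\end{proof}

We end by noting that other criteria of this kind come from the same retraction.

\begin{rem}
Let $X$ be as in Proposition \ref{key}.
Then every thick subcategory of $\D(R)$ that contains $X$ contains $k$.
In particular, if $X$ has finite projective or finite injective dimension, then so does $k$, and $R$ is regular.
For projective dimension this recovers \cite[Proposition 7]{Mar} and the finitely generated case of \cite[Theorem 2.4, (iii)$\Rightarrow$(i)]{AI}.
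For injective dimension, the case of quotients of sums of syzygies was raised in \cite[Question 1.7]{GGP} and is treated in \cite{Asg}.
\end{rem}

\begin{thebibliography}{99}

\bibitem{Asg}
{\sc M. Asgharzadeh}, Notes on modules of finite injective dimension, arXiv:2301.01105.

\bibitem{AB}
{\sc M. Auslander and M. Bridger}, {\it Stable module theory}, Mem. Amer. Math. Soc. 94, 1969.

\bibitem{AI}
{\sc L. L. Avramov and S. B. Iyengar}, Bass numbers over local rings via stable cohomology, {\it J. Commut. Algebra} {\bf 5} (2013); arXiv:1208.4458.

\bibitem{BH}
{\sc W. Bruns and J. Herzog}, {\it Cohen--Macaulay rings}, revised edition, Cambridge University Press, 1998.

\bibitem{Dutta}
{\sc S. P. Dutta}, Syzygies and homological conjectures, in {\it Commutative algebra (Berkeley, 1987)}, Math. Sci. Res. Inst. Publ. 15, Springer, 1989, 139--156.

\bibitem{DGI}
{\sc W. Dwyer, J. P. C. Greenlees and S. Iyengar}, Finiteness in derived categories of local rings, {\it Comment. Math. Helv.} {\bf 81} (2006), 383--432.

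\bibitem{Ferraro}
{\sc L. Ferraro}, On a question of Takahashi concerning direct summands of syzygies, arXiv:2611.01630.

\bibitem{Foxby}
{\sc H.-B. Foxby}, Gorenstein modules and related modules, {\it Math. Scand.} {\bf 31} (1972), 267--284.

\bibitem{GGP}
{\sc D. Ghosh, A. Gupta and T. J. Puthenpurakal}, Characterizations of regular local rings via syzygy modules of the residue field, {\it J. Commut. Algebra} {\bf 10} (2018), no.~3; arXiv:1511.08012.

\bibitem{Golod}
{\sc E. S. Golod}, G-dimension and generalized perfect ideals, {\it Trudy Mat. Inst. Steklov.} {\bf 165} (1984), 62--66.

\bibitem{Kosaka}
{\sc S. Kosaka}, Characterizing regular local rings via analogues of $(*)$-properties, arXiv:2508.12237.

\bibitem{Lescot}
{\sc J. Lescot}, La s\'erie de Bass d'un produit fibr\'e d'anneaux locaux, in Lecture Notes in Math. 1029, Springer, 1983, 218--239.

\bibitem{Mar}
{\sc A. Martsinkovsky}, A remarkable property of the (co)syzygy modules of the residue field of a nonregular local ring, {\it J. Pure Appl. Algebra} {\bf 110} (1996), 9--13.

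\bibitem{T}
{\sc R. Takahashi}, Syzygy modules with semidualizing or G-projective summands, {\it J. Algebra} {\bf 295} (2006), 179--194; arXiv:math/0501342.

\end{thebibliography}

\end{document}
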